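# Exotic smoothness and the gravitational action: an exact formula for knot surgery on K3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asselmeyer-Maluga argued formally that knot surgery on the K3 surface changes the Einstein–Hilbert action by a term built from the volume and the Chern–Simons invariant of the knot complement. We determine the change rigorously, at fixed values of the 57 moduli of the Ricci-flat metric. For almost all moduli, and for every knot whose Alexander degree equals its genus, the Euclidean minimax action is an explicit multiple of the square of the genus. This includes all alternating and all fibered knots. For other knots we obtain two-sided bounds. Equivalently, LeBrun's Seiberg–Witten estimate is sharp on these non-Kähler manifolds, many of which are not even symplectic. The least volume depends on the smooth structure also for non-hyperbolic knots, and the leading-order sum over smooth structures diverges.

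## 1 Introduction

A theory of quantum gravity has to say which spacetimes enter its sum over histories. In dimension four the topology does not settle this, because a closed topological manifold can carry infinitely many smooth structures. The standard example is the K3 surface $M=E(2)$. Fintushel and Stern [9] associate to each knot $K$ a manifold $M_K$ homeomorphic to $M$, whose Seiberg–Witten invariant is the Alexander polynomial of $K$.

The physical role of exotic structures was raised by Brans and Randall [5], and studied semiclassically by Schleich and Witt [20] and by Duston [8]. Asselmeyer-Maluga [1] evaluated the action of $M_K$ formally and summed over knots. He found a Chern–Simons correction, and a volume correction for hyperbolic knots only. The method was later applied to exotic $\mathbb R^4$ [2].

The rigorous results point in two directions. An exotic K3 surface has no Einstein metric [13], so there is no saddle point to evaluate. Moreover, every $M_K$ has vanishing Yamabe invariant, by Torres [23, Prop. 37] and Paternain–Petean [19]. Thus the unconstrained minimax action does not see the knot. On the other hand, LeBrun [16] bounded the scalar curvature once the *polarization* is fixed, that is, the space $H$ of self-dual harmonic classes. His bound is attained only by Kähler metrics. Suvaina [22] proved sharpness for the unconstrained Yamabe invariant of certain symplectic manifolds. To our knowledge, the optimal value at fixed $H$ was not known on any exotic $M_K$.

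We compute this value. Let $\gamma$ be the genus of $K$, let $d$ be the top exponent of its symmetrized Alexander polynomial, and let $y$ be the length of the projection of the fiber class to $H$. For almost every $H$, the action $W_K(H)$ defined in Section 2 satisfies
$$\frac{\pi d^2y^2}{G_N|\Lambda|}\le W_K(H)\le\frac{\pi\gamma^2y^2}{G_N|\Lambda|}.\tag{1}$$
The lower bound is LeBrun's. The upper bound is the new result, and it gives an exact formula whenever $d=\gamma$. Its proof combines the stretching along a minimal surface used by Kronheimer and Mrowka [15] in dimension three with Kähler metrics having a cusp along a fiber. To construct the latter we adapt estimates of Chen and Cheng [7].

Section 2 states the model and Section 3 recalls the manifolds. Section 4 proves (1). Sections 5–7 treat the sum over smooth structures, the volume and examples. The cusp metrics are constructed in the appendix.

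## 2 Physical motivation and model assumptions

To isolate the effect of smoothness, one must compare different smooth structures at the same geometric data. A metric $g$ determines the positive 3-plane $H(g)\subset H^2(\,\cdot\,;\mathbb R)$ of self-dual harmonic classes, which depends only on the conformal class. These planes form a 57-dimensional Grassmannian and are the moduli of the unit-volume Ricci-flat metrics on $M$. Since $H(g)$ makes sense for every metric on every smoothing, we hold it fixed.

Let $s$ be the scalar curvature and $s_-=\max(-s,0)$. For $\Lambda<0$ the Euclidean action is
$$S[g]=-\frac1{16\pi G_N}\int(s-2\Lambda)\,dV .$$
Following Gibbons, Hawking and Perry [11], we maximize over the conformal factor and then minimize over conformal classes:
$$W_K(H)=\inf_{H(g)=H}\ \sup_{g'\in[g]}S[g']\qquad\text{on }M_K.$$

Let $Y[g]=\inf_{g'\in[g]}\mathrm{Vol}(g')^{-1/2}\int s_{g'}\,dV_{g'}$ be the Yamabe constant. A homotopy K3 surface is spin with $\hat A\neq0$, so $Y[g]\le0$. Optimizing the scale and applying Hölder's inequality give, respectively,
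$$\sup_{g'\in[g]}S[g']=\frac{Y[g]^2}{128\pi G_N|\Lambda|},\qquad Y[g]^2\le\int s_-^2\,dV_g.\tag{2}$$
The inequality is an equality for a Yamabe minimizer.

Our assumptions are the following.

1. The signature is Euclidean and $\Lambda<0$.
2. The polarization is fixed and generic in the sense of Section 3.1.
3. The weight of a smooth structure is its leading exponential $e^{-W}$, with $\hbar=1$. We do not construct the full path integral.

The conjecture of [1], that knots and links generate all smoothings, is not needed.

## 3 Elliptic surfaces and exotic smoothness

### 3.1 Elliptic surfaces

Fix a smooth elliptic fiber $F\subset M$, and write $F$ also for its dual class. Let $F^+$ be its projection to $H$, and put
$$y=(F^+\cdot F^+)^{1/2}>0,\qquad\kappa=F^+/y .$$
Then $\kappa^2=1$ and $\kappa\cdot F=y$. Call $H$ *generic* if the only integral classes orthogonal to the 2-plane $H\cap F^\perp$ are the multiples of $F$. This excludes only a countable union of proper submanifolds.

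We use the standard theory of K3 surfaces [14]. For generic $H$ there is a K3 surface $S$ with $\mathrm{Pic}(S)=\mathbb ZF$ whose holomorphic form $\Omega$ satisfies
$$H=\langle\kappa,\mathrm{Re}\,\Omega,\mathrm{Im}\,\Omega\rangle.$$
It has no $(-2)$-curves. Hence $F$ is the fiber class of an elliptic fibration, and the Kähler cone is the whole positive cone.

Up to conjugation, the periods in $F^\perp$ that are orthogonal to no $(-2)$-class form a connected set, over which the fibration deforms. We may therefore identify $S$ with $M$, respecting cohomology and a smooth fiber. The resulting pair is the standard one [10].

### 3.2 Knot surgery

Let $E_K$ be the exterior of $K$. Knot surgery gives
$$M_K=(M\setminus D^2\times F)\cup(S^1\times E_K),$$
where the longitude is glued to $\partial D^2$. We use coordinates $(\theta,x)\in\mathbb R^2/\mathbb Z^2$ on $F$, with $\theta$ along $S^1$ and $x$ along the meridian.

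Collapsing $E_K$ to a solid torus gives a degree-one map $M_K\to M$, which identifies the cohomology lattices. By [9], $M_K$ is homeomorphic to $M$, and its Seiberg–Witten invariant is $\Delta_K(e^{2F})$. In particular $2dF$ is a basic class. One always has $d\le\gamma$, with equality for alternating knots and for fibered knots [6].

## 4 The action functional

### 4.1 The lower bound

LeBrun's estimate [16, Theorem 2] says that a basic class $c$ with $c^2=2\chi+3\tau$ and $c^+\neq0$ forces
$$\int s^2\,dV\ge32\pi^2(c^+)^2.$$
Equality holds only for a Kähler metric with first Chern class $c$. Applying this to $c=2dF$ and a Yamabe minimizer gives
$$Y[g]^2\ge128\pi^2d^2y^2\qquad\text{whenever }H(g)=H.\tag{3}$$
For $d=0$ this is trivial.

### 4.2 Metrics on $M_K$

For the unknot, a Ricci-flat metric gives $W=0$. Assume now that $\gamma\ge1$.

Let $\zeta$ be a coordinate on the base with $F=\{\zeta=0\}$. Put $t=\log(-\log|\zeta|^2)$ and $\lambda=\arg\zeta$. In a smooth trivialization near $F$, the model cusp is
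$$g_c=dt^2+e^{-2t}d\lambda^2+y(d\theta^2+dx^2).$$
The appendix proves the following statement on metrics of Poincaré type [3].

**Proposition 4.1.** *Let $\omega_1$ be a Kähler form on $S$ with class $\kappa_1$, and let $\delta>0$. There is a Kähler form $\omega=\omega_1+i\partial\bar\partial\Psi$ on $S\setminus F$ such that*
$$\int s_-^2\,dV\le32\pi^2\frac{(\kappa_1\cdot F)^2}{\kappa_1^2}+\delta .$$
*Near $F$ its metric is uniformly equivalent to $g_c$ and has bounded derivatives with respect to $g_c$, and $d\Psi$ is bounded.*

We divide the Kähler class between $S\setminus F$ and a Seifert surface. Set
$$B=\frac{2\gamma-1}{4\gamma y},\qquad\kappa_1=\kappa-BF .$$
Then $\kappa_1^2=1/(2\gamma)$ and $\kappa_1\cdot F=y$, so $\kappa_1$ is Kähler. Proposition 4.1 supplies $\omega$ with
$$\int_{S\setminus F}s_-^2\,dV\le64\pi^2\gamma y^2+\delta.\tag{4}$$

Give the interior of a genus $\gamma$ Seifert surface $\Sigma$ a complete metric of constant negative curvature and area $B$. Its product with a flat torus of area $y$ has
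$$s=-16\pi\gamma y,\qquad\int s^2\,dV=64\pi^2\gamma(2\gamma-1)y^2.\tag{5}$$
The main terms in (4) and (5) add up to $128\pi^2\gamma^2y^2$. We now join the two pieces at no further cost, using a large parameter $T$ and a small parameter $\ell$.

**The K3 piece.** Use the metric of $\omega$ on $\{t\le T\}$, and interpolate linearly to $g_c$ on $\{T\le t\le T+1\}$. This slab has bounded curvature and volume $O(e^{-T})$.

**The knot piece.** Let $\Sigma_T$ be $\Sigma$ cut off at the horocycle of length $e^{-T}$. Fix a metric on $E_K$ with two properties:

- it is the product $\Sigma_T\times[0,1]$ near the Seifert surface;
- near $\partial E_K$ it is the product of a collar of $\Sigma_T$ with a meridian of length 2.

Replace $\Sigma_T\times[0,1]$ by $\Sigma_T\times[0,y/\ell-1]$, and give the factor $S^1$ length $\ell$. The boundary fibers now have sides $\ell$ and $y/\ell$. The product part contributes at most (5). The rest has curvature bounded independently of $\ell$ and volume $O_T(\ell)$.

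**The neck.** Connect the pieces by $T^3\times[0,R]$ with metric
$$dr^2+e^{-2u_1(r)}d\lambda^2+y\big(e^{-2u_2(r)}d\theta^2+e^{2u_2(r)}dx^2\big).$$
Here $u_1$ first increases and then decreases, matching the two cusps. The function $u_2$ goes from $0$ to $\log(\sqrt y/\ell)$ and is constant near the ends. For large $R$ we can keep $u_j'$ and $u_j''$ bounded independently of $T$ and $\ell$, with $\int e^{-u_1}dr=O(e^{-T})$. So the neck has bounded curvature and volume $O(e^{-T})$.

The resulting smooth metric on $M_K$ satisfies
$$\int s_-^2\,dV\le128\pi^2\gamma^2y^2+\delta+O(e^{-T})+O_T(\ell).\tag{6}$$

### 4.3 The polarization

We first build three closed forms that are almost self-dual. On a punctured neighborhood of $F$ we have
$$\omega=y\,d\theta\wedge dx+de_1,\qquad\mathrm{Re}\,\Omega=de_2,\qquad\mathrm{Im}\,\Omega=de_3,$$
with $e_j$ and $de_j$ bounded for $g_c$. Cut off the $e_j$ in the slab $\{T\le t\le T+1\}$. The last two forms then extend by zero to closed forms $\eta_2,\eta_3$ on $M_K$.

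Extend the first form over the neck as $y\,d\theta\wedge dx$. To extend it over the knot piece we make two choices.

- Extend $x$ to a map $E_K\to\mathbb R/\mathbb Z$. We take $(y/\ell)\,dx$ to be the differential of arc length on the product part and near the boundary, and independent of $\ell$ on the rest.
- Choose a compactly supported 2-form on $\Sigma_T$ with integral $B$, within $O(e^{-T/2})$ of the area form in $L^2$. Extend it from the product part to a closed form $\nu$ on $E_K$ that vanishes near the boundary and is independent of $\ell$ on the rest. This is possible because $H^2(E_K,\partial)\to H^2(\Sigma,\partial)$ is an isomorphism.

The extension $y\,d\theta\wedge dx+\nu$ completes a closed form $\eta_1$ on $M_K$, of class $\kappa_1+BF=\kappa$. The classes $[\eta_j]$ therefore span $H$.

The three forms are self-dual on $\{t\le T\}$. On the product part, $\eta_1$ is self-dual up to the error in $\nu$. On the remaining regions the forms are bounded and the volume is small. Hence
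$$\|\eta_j^-\|_{L^2}^2=O(e^{-T})+O_T(\ell).$$
The component of $[\eta_j]$ in $H(g)^\perp$ is represented by the harmonic projection of $\eta_j^-$. Its intersection norm is thus at most $\|\eta_j^-\|_{L^2}$. It follows that $H(g)\to H$ as $\ell\to0$ and then $T\to\infty$.

It remains to reach $H$ exactly. Each $H'$ near $H$ has a basis that differs from $(\kappa,\mathrm{Re}\,\Omega,\mathrm{Im}\,\Omega)$ by small classes in $F^\perp$, depending continuously on $H'$. Represent these classes, by a linear choice, by closed forms supported in a fixed compact subset of $S\setminus F$. Add them to $(\omega,\mathrm{Re}\,\Omega,\mathrm{Im}\,\Omega)$.

The new triple spans a positive 3-plane in $\Lambda^2$ at every point. It therefore defines a metric with volume form $\omega^2/2$ for which it is self-dual. This metric is unchanged outside the compact set. For $H'$ in a small closed ball $\mathcal B$ centered at $H$, the integral (4) increases by at most $\delta$.

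Applying the same gluing gives a continuous family $g_{H'}$ with $H(g_{H'})\to H'$ uniformly on $\mathcal B$. For large $T$ and small $\ell$, Brouwer's theorem gives $H'\in\mathcal B$ with $H(g_{H'})=H$. Since $\delta$ is arbitrary, (2), (3) and (6) prove the inequalities in our main result.

**Theorem 4.2.** *For every knot $K$ and every generic polarization $H$, the bounds (1) hold on $M_K$. Equivalently,*
$$-8\sqrt2\,\pi\gamma y\le\sup_{H(g)=H}Y[g]\le-8\sqrt2\,\pi dy .$$
*If $d=\gamma$, then*
$$\boxed{W_K(H)=\frac{\pi\,\gamma(K)^2\,y^2}{G_N|\Lambda|}}\tag{7}$$
*and for $d=\gamma\ge1$ the extremum is not attained.*

For the last assertion, equality in (3) would make $M_K$ Kähler with $c_1\ne0$. It would then be an elliptic surface $E(2)_{p,q}$ with $pq>1$. The Seiberg–Witten invariants of that surface sum to $\pm pq$ [12], whereas $\Delta_K(1)=\pm1$.

Generic planes are dense, and (3) holds for all planes. So for $d=\gamma$, formula (7) gives the lower semicontinuous envelope of $W_K$ on the whole Grassmannian. Letting $y\to0$ recovers the vanishing of the Yamabe invariant.

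## 5 The functional integral

At leading order, the smoothness part of the state sum is
$$Z(H)=\sum_Xe^{-W_X(H)},$$
where $X$ runs over smoothings with a marking of their cohomology. The standard structure contributes $1$.

Consider the twist knots with $\Delta(t)=nt-(2n-1)+nt^{-1}$ for $n\ge1$. They have $d=\gamma=1$, and they give pairwise non-diffeomorphic manifolds. By (7), each contributes the same positive number $\exp(-\pi y^2/G_N|\Lambda|)$.

Likewise, infinitely many Alexander polynomials occur for fibered knots of genus two [6], and these knots give symplectic manifolds [9]. We conclude:

**Proposition 5.1.** *For every generic $H$ and all $G_N>0$ and $\Lambda<0$, the sum $Z(H)$ diverges. It still diverges when restricted to symplectic smoothings.*

Replacing $e^{-W}$ by $e^{iW}$ does not produce a convergent series, since its terms do not tend to zero. A finite state sum needs a further weight or a short-distance cutoff.

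## 6 Observables

The volume can be rescaled freely, so we normalize by curvature:
$$V_K(H)=\inf\{\mathrm{Vol}(g):\ H(g)=H,\ s_g\ge4\Lambda\}.$$
By (2), every admissible metric has $16\Lambda^2\,\mathrm{Vol}(g)\ge Y[g]^2$. If $Y[g]<0$, equality holds for the Yamabe metric with $s=4\Lambda$. If $Y[g]=0$, a scalar-flat metric can be scaled to arbitrarily small volume. Theorem 4.2 now gives:

**Proposition 6.1.** *For generic $H$,*
$$\frac{8\pi^2d^2y^2}{\Lambda^2}\le V_K(H)\le\frac{8\pi^2\gamma^2y^2}{\Lambda^2}.$$

The volume therefore detects the smooth structure whenever $\Delta_K\ne1$, whether or not $K$ is hyperbolic.

For $d=\gamma$, the quantity $\sqrt{V_K}$ has the dimension of an area and equals the integer $\gamma$ times $2\sqrt2\,\pi y/|\Lambda|$. It is additive under connected sum of such knots. This is a classical counterpart of the area quantization proposed in [1].

## 7 Examples

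The table lists $W_K$ in units of $\pi y^2/(G_N|\Lambda|)$. These numbers also give $V_K$ in units of $8\pi^2y^2/\Lambda^2$.

| knot | hyperbolic | $d$ | $\gamma$ | $W_K$ |
|---|---|---|---|---|
| unknot | no | 0 | 0 | 0 |
| trefoil | no | 1 | 1 | 1 |
| figure-eight | yes | 1 | 1 | 1 |
| $5_2$ | yes | 1 | 1 | 1 |
| torus knot $T(p,q)$ | no | $\frac{(p-1)(q-1)}2$ | $\frac{(p-1)(q-1)}2$ | $\frac{(p-1)^2(q-1)^2}4$ |
| Conway knot | yes | 0 | 3 | between 0 and 9 |

The knot $5_2$, treated in [1], has the same action as the trefoil and the figure-eight knot. So neither the hyperbolic volume nor the Chern–Simons invariant enters (7).

The polynomial $2t-3+2t^{-1}$ of $5_2$ is not monic, so $M_{5_2}$ has no symplectic structure [9]. LeBrun's estimate is nevertheless sharp on it for almost every polarization.

## 8 Conclusion

At fixed generic moduli, knot surgery changes the minimax action and the least volume. For knots with $d=\gamma$, the change is given exactly by the genus. Infinitely many smoothings share each nonzero value of this kind, so the action does not suppress the sum over smoothness.

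We have not treated link surgery or Wilson loops, and for $d<\gamma$ a gap remains in (1). Closing it in favor of the genus would prove that surgery along any nontrivial knot with $\Delta_K=1$ gives an exotic K3 surface.

## Appendix. Cusp metrics

We prove Proposition 4.1. We cap off the cusp and solve a twisted constant scalar curvature equation with a small forcing term. The forcing controls the volume density uniformly as the cap recedes. Steps 5 and 6 adapt the integral estimates of [7]. For small Calabi energy on compact manifolds, see [18].

### Step 0. Background metrics

Choose a rotationally symmetric function $q\le e^{-4}$ on $\mathbb P^1$. We require that $q=|\zeta|^2$ near $0$, that $q>0$ elsewhere, and that $\alpha=-i\partial\bar\partial\log q\ge0$ away from $0$. Extend $\alpha$ by zero, so that $[\alpha]=2\pi F$ on $S$. Put $t=\log(-\log q)$ and $P=i\partial q\wedge\bar\partial q/q$.

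For small $\tau>0$, let $\rho=-\log(q+\tau)$ and
$$\chi=\Big(1-\frac2\rho\Big)\frac{q\alpha}{q+\tau}+\frac{2P}{(q+\tau)\rho^2},\qquad\beta=\Big(1-\frac2\rho+\frac2{\rho^2}\Big)\frac{\tau P}{(q+\tau)^2},\qquad\mu=\frac{\Omega\wedge\bar\Omega}{(q+\tau)\rho^2}.$$
Both $\chi$ and $\beta$ are nonnegative, and differentiation gives $\mathrm{Ric}\,\mu=\beta-\chi$. Hence $[\chi]=[\beta]=2\pi mF$, where $m\to1$ as $\tau\to0$. Near $\zeta=0$, the metric $\chi$ on the base has Ricci form $\beta-\chi$, so its curvature is at least $-1$.

Write $\chi=m\alpha+i\partial\bar\partial u$ with $u(\infty)=0$. Near $0$ we have $q\,du/dq=2(\rho^{-1}-\rho(0)^{-1})$. This gives, uniformly in $\tau$,
$$|u|\le C\log\rho,\qquad\int_S|u|\,\mu\le C,\qquad\int_{\mathbb P^1}i\partial u\wedge\bar\partial u\le C.\tag{8}$$

Fix a small $\varepsilon>0$. For a small $a>0$, chosen in Step 1, put
$$\omega_0=\omega_1+a\,i\partial\bar\partial u\ \ge\ \tfrac12\omega_1+a\chi .$$
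From now on, constants $C$ may depend on $\varepsilon$ and $a$, but not on $\tau$. We have
$$C^{-1}\mu\le\omega_0^2\le C\mu,\qquad|\mathrm{Ric}\,\omega_0-\beta|_{\omega_0}\le C,\qquad\mathrm{Bisec}(\omega_0)\ge-C.\tag{9}$$

To check the curvature bounds near $F$, rescale $\zeta$ around a given point by $r=(q+\tau)^{1/2}$. In these coordinates, $\omega_0$ differs by $O(r)$ in every $C^k$ from the product of $\omega_1|_F$ and $a\chi$. The smallest eigenvalue of that product is comparable to $\rho^{-2}$. The two curvature tensors therefore differ by $O(r\rho^N)$ for some $N$, which is bounded.

Set
$$b=a^{-1}+2\varepsilon,\qquad\Theta=\chi+2\varepsilon\omega_0\le b\,\omega_0,\qquad c=\frac{2[\Theta]\cdot\kappa_1}{\kappa_1^2}=4\pi m\frac{\kappa_1\cdot F}{\kappa_1^2}+4\varepsilon .$$
Fix an increasing diffeomorphism $h:\mathbb R\to(0,2b+2)$, and let $\eta=\min\{\varepsilon/12,\ \varepsilon/(2b+2)\}$. For $\omega=\omega_0+i\partial\bar\partial\varphi$, write
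$$L=\log\frac{\omega^2}\mu,\qquad f=L-\varepsilon\varphi,\qquad v=\mathrm{tr}_\omega\omega_0,\qquad\Delta=\mathrm{tr}_\omega i\partial\bar\partial,$$
and let $\bar h$ be the $\omega^2$-average of $h(f)$. For $\sigma\in[0,1]$, consider
$$\Delta L+\mathrm{tr}_\omega\Theta-c=\sigma\,(h(f)-\eta),\qquad\bar h=\eta.\tag{10}$$

At $\sigma=1$ the scalar curvature satisfies
$$s/2=\mathrm{tr}_\omega\beta+2\varepsilon v-c-h+\eta\ge-c-h .$$
Since $dV=\omega^2/2$, this gives
$$\int s_-^2\,dV\le2\kappa_1^2\big(c^2+2c\eta+(2b+2)\eta\big)=32\pi^2m^2\frac{(\kappa_1\cdot F)^2}{\kappa_1^2}+O(\varepsilon),\tag{11}$$
where the last constant is independent of $a$. It remains to solve (10) with estimates uniform in $\tau$.

### Step 1. The maximum of $\varphi$

Let $x_1$ maximize $\varphi$, and let $x_2$ minimize $f$. At $x_1$ we have $\omega^2\le\omega_0^2$.

At $x_2$ we have $h\le\eta$ and $\Delta f\ge0$, so $\mathrm{tr}_\omega(\chi+\varepsilon\omega_0)\le c$. The arithmetic–geometric mean inequality gives
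$$\omega^2\ge4c^{-2}(2\varepsilon\,\chi\wedge\omega_0+\varepsilon^2\omega_0^2)\quad\text{at }x_2.\tag{12}$$
Since $f(x_2)\le f(x_1)$, we also have
$$0\le\varepsilon(\varphi(x_1)-\varphi(x_2))\le L(x_1)-L(x_2)\le C.\tag{13}$$

There is a neighborhood $N$ of $F$, depending on $a$ but not on small $\tau$, on which
$$\chi\wedge\omega_0\ge\mu/C_1,\qquad\omega_0^2\le C_1a\mu,$$
with $C_1$ independent of $a$. Choose $a<8\varepsilon/(cC_1)^2$ for all small $\tau$. If both $x_1$ and $x_2$ lay in $N$, then (12) would give $L(x_2)>L(x_1)$, contrary to (13). Hence
$$\max\varphi\le\max_{S\setminus N}\varphi+C.$$
Now $\varphi+au$ is $\omega_1$-plurisubharmonic, and $u$ is bounded outside $N$. The standard comparison of the supremum with the mean yields
$$\int(\max\varphi-\varphi)\,\omega_1^2\le C.\tag{14}$$

### Step 2. Energy and entropy

Let
$$I=\int\varphi(\omega_0^2-\omega^2)=\int i\partial\varphi\wedge\bar\partial\varphi\wedge(\omega_0+\omega).$$
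Because $u$ comes from the base,
$$\int_Si\partial u\wedge\bar\partial u\wedge\omega'=(\kappa_1\cdot F)\int_{\mathbb P^1}i\partial u\wedge\bar\partial u$$
for every Kähler form $\omega'\in\kappa_1$. Integration by parts, Cauchy–Schwarz and (8) give
$$\Big|\int u\,(\omega^2-\omega_0^2)\Big|+\Big|\int\varphi\,(\omega_1^2-\omega_0^2)\Big|\le C\sqrt I.\tag{15}$$
With (14), this implies
$$\int(\max\varphi-\varphi)\,\omega^2\le C+2I.\tag{16}$$

For a closed $(1,1)$-form $\vartheta$, put $c_\vartheta=2[\vartheta]\cdot\kappa_1/\kappa_1^2$. Define $J_\vartheta$ by $J_\vartheta(\omega_0)=0$ and
$$dJ_\vartheta(\dot\varphi)=\int\dot\varphi\,(\mathrm{tr}_\omega\vartheta-c_\vartheta)\,\omega^2 .$$
Then $J_{\omega_0}\ge I/3$ and $J_{i\partial\bar\partial u}=\int u(\omega^2-\omega_0^2)$.

Chen [4] proved that $J_\vartheta$ is bounded below on a surface if $\vartheta$ and $c_\vartheta\kappa_1-[\vartheta]$ are both Kähler. For $\vartheta=m\alpha+\varepsilon\omega_1$, the latter class is
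$$2\pi m\Big(2\frac{\kappa_1\cdot F}{\kappa_1^2}\kappa_1-F\Big)+\varepsilon\kappa_1 .$$
The bracket has square zero and pairs positively with $\kappa_1$. So this class lies in the positive cone and is Kähler. This is where we use genericity.

By linearity in $m$, we get $J_\vartheta(\omega)\ge J_\vartheta(\omega_1)-C$ uniformly for $m\in[\frac12,2]$. Integrating along the segment from $\omega_0$ to $\omega_1$ and using (8) gives $|J_\vartheta(\omega_1)|\le C$. Since
$$\Theta=\vartheta+(1+a\varepsilon)\,i\partial\bar\partial u+\varepsilon\omega_0,$$
we obtain from (15)
$$\mathcal K(\omega):=\int L\,\omega^2+J_\Theta(\omega)\ \ge\ \int L\,\omega^2+\frac\varepsilon3I-C\sqrt I-C.\tag{17}$$

Up to a constant, $\mathcal K$ is the Mabuchi energy twisted by the Kähler form $\beta+2\varepsilon\omega_0$. Its gradient is the left side of (10), and $\mathcal K(\omega_0)\le C$.

Join $\varphi$ to the constant $\max\varphi$ by the weak geodesic. Its initial velocity satisfies $0\le\dot\varphi\le\max\varphi-\varphi$. By the convexity and subslope inequality of Berman and Berndtsson [24, §3], together with (16),
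$$\mathcal K(\omega_0)\ge\mathcal K(\omega)+\sigma\int(h-\eta)\dot\varphi\,\omega^2\ge\mathcal K(\omega)-\eta(C+2I).$$
We have $2\eta\le\varepsilon/6$, and $\int\max(-L,0)\,\omega^2\le\int\mu\le C$. Comparison with (17) therefore gives
$$I+\int|L|\,\omega^2+\int(\max\varphi-\varphi)\,\omega^2\le C.\tag{18}$$

### Step 3. Existence for fixed $\tau$

We use two results of Chen and Cheng [7, II, §§3–4].

- Properness of the twisted Mabuchi energy gives a metric of constant twisted scalar curvature.
- Bounded twisted scalar curvature and bounded entropy give $W^{4,p}$ bounds on $\varphi-\max\varphi$ and $W^{2,p}$ bounds on $L$, for all finite $p$.

Solutions of (10) are the zeros of the map
$$\varphi\mapsto\Delta L+\mathrm{tr}_\omega\Theta-c-\sigma(h-\bar h)-(\bar h-\eta).$$
This is a smooth Fredholm map of index zero from an open subset of $C^{4,1/2}$ to $C^{1/2}$. By (18) and the second result, $\varphi-\max\varphi$ and $L$ are bounded on the zero set. The condition $\bar h=\eta$ then bounds $\max\varphi$. Elliptic regularity makes the zero set compact over $\sigma\in[0,1]$.

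At $\sigma=0$ a solution metric exists by (17) and the first result. Since the twisting form is positive, this metric is unique [24], and the Hessian of $\mathcal K$ there is positive modulo constants. The equation $\bar h=\eta$ fixes the additive constant, nondegenerately because $h'>0$.

There is thus exactly one zero at $\sigma=0$, and it is regular. Smale's mod 2 degree [21] gives a solution at $\sigma=1$, which we now fix.

### Step 4. Uniform bounds for $\varphi$ and $L$

The set $\{h\ge\eta/2\}$ has $\omega^2$-measure at least $\eta\kappa_1^2/(4b+4)$, and $f\ge-C$ on it. By (18), it contains a point where $L\le C$ and $\varphi\ge\max\varphi-C$. Hence $\max\varphi\le C$.

At a maximum $x_3$ of $L-b\varphi$, the inequality $\Theta\le b\omega_0$ gives $0\ge h-\eta-2b$. So $h\le2b+1$ there, and $f(x_3)\le C$. Consequently
$$L-b\varphi\le C-(b-\varepsilon)\min\varphi\quad\text{everywhere}.$$
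At a minimum of $\varphi$ we have $L\ge-C$, so this inequality gives $\min\varphi\ge-C$. It then gives $L\le C$. Finally, $f\ge f(x_2)\ge-C$ by (12). Thus
$$|\varphi|+|L|\le C.$$

### Step 5. Weighted bounds for the Laplacian

Put $G=\log(\omega^2/\omega_0^2)$ and $w=\mathrm{tr}_{\omega_0}\omega=e^Gv$. By (9), (10) and Step 4,
$$|G|\le C,\qquad v\ge C^{-1},\qquad|\Delta G|\le Cv .$$
With $\Delta_0$ the Laplacian of $\omega_0$, Yau's inequality [25] and (9) give
$$\Delta\log w\ge\Delta_0G/w-Cv.$$

Given $T\ge1$, let $\psi$ be a fixed smooth function of $t-T$, equal to $2(t-T)$ for $t\le T-1$ and to $0$ for $t\ge T$. When $\tau$ is small in terms of $T$,
$$|i\partial\bar\partial\psi|_{\omega_0}\le C,\qquad\int e^\psi\omega_0^2\le Ce^{-T},$$
with $C$ independent of $T$.

Fix $p\ge2$. For a large constant $k$, set
$$\tilde\varphi=k\varphi-\frac\psi{p+1},\qquad\Gamma=-pG-\tilde\varphi,\qquad U=w\,e^{\Gamma-G}.$$
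Then $\Delta U/U\ge\Delta\log U\ge\Delta_0G/w+v-C$, and $U\omega^2=we^\Gamma\omega_0^2$. Multiply the inequality by $U^{p+1}$ and integrate. Writing $D=\int U^{p-1}|\partial U|_\omega^2\,\omega^2$, we get
$$-pD\ge\int U^{p+1}(v-C)\,\omega^2-\frac1p\int U^pe^\Gamma(\Delta_0\Gamma+\Delta_0\tilde\varphi)\,\omega_0^2 .$$

We have $\Delta_0\tilde\varphi\le Cw$. Integrating by parts, completing the square and using $|\partial U|_{\omega_0}^2\le w|\partial U|_\omega^2$ gives
$$-\int U^pe^\Gamma\Delta_0\Gamma\,\omega_0^2\ge-\frac{p^2}4D .$$
It follows that $\int U^{p+1}(v-C_2)\,\omega^2\le0$ for some constant $C_2$. So $\int U^{p+1}\omega^2$ is controlled by its part over $\{v\le C_2+1\}$, where $U^{p+1}\le Ce^\psi$. Therefore
$$\int_{\{t\ge T\}}w^{p+1}\omega_0^2\le C_p\,e^{-T}.\tag{19}$$

### Step 6. Local regularity and the limit

On $\{T\le t\le T+3\}$, use the multivalued coordinate $e^{-T}\log\zeta$ together with a holomorphic fiber coordinate. For $\tau$ small in terms of $T$, the background data have uniformly bounded derivatives in these charts, and $\omega_0$ is uniformly Euclidean.

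A chart of unit size covers each point $O(e^T)$ times. So (19) bounds $w$ and $v$ in every $L^p$ on the charts, uniformly in $T$. The case $T=1$ covers the compact part of $S\setminus F$.

Let $Q=e^{G/2}|\partial G|_\omega^2$. Use the Bochner formula with $\mathrm{Ric}\,\omega=\mathrm{Ric}\,\omega_0-i\partial\bar\partial G$. The terms $G_{i\bar j}G_{\bar i}G_j$ cancel, and the terms containing $G_{ij}$ complete to the square $|G_{ij}+\frac12G_iG_j|^2$. Hence
$$\Delta Q\ge2e^{G/2}\,\mathrm{Re}\langle\partial G,\partial\Delta G\rangle-CvQ .$$

Let $\xi$ be a cutoff function in a chart, so that $|\partial\xi|_\omega^2\le Cv$, and put $X=\xi^2Q$. All integrals below use $\omega^2$. Multiply the last inequality by $\xi^6Q$, integrate by parts to remove the derivative from $\Delta G$, and use $|\Delta G|\le Cv$. This gives
$$\int\xi^6|\partial Q|^2\le C\int(vX^2+v^2X).$$
Since $G$ is bounded, integration by parts in $\int\xi^6Q^2|\partial G|^2$ gives
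$$\int X^3\le C\int\big(vX^2+v^{1/2}X^{5/2}+X^{3/2}\xi^3|\partial Q|\big).$$
By Young's inequality, these two estimates imply $\int X^3\le C\int v^3\le C$. As $|\partial G|_{\omega_0}^2\le CwQ$, the function $G$ is locally bounded in $W^{1,5}\subset C^{1/5}$.

The local potential of $\omega$ is bounded in every $W^{2,p}$, hence in $C^{1,\beta'}$ for every $\beta'<1$. Its Monge–Ampère density is bounded below and bounded in $C^{1/5}$.

Li, Li and Zhang [17, Theorem 1.2] prove an interior $C^{2,\alpha'}$ bound for plurisubharmonic solutions with positive $C^{\alpha'}$ density, given a $C^{1,\beta'}$ bound with $\beta'$ close enough to 1. Applying it with $\alpha'=1/5$, we find that $\omega$ is uniformly equivalent to $\omega_0$ and bounded in $C^{1/5}$. Schauder estimates for (10) and for the Monge–Ampère equation then bound all derivatives of $\varphi$ in the charts.

Let $\tau\to0$ along a diagonal subsequence. We obtain $\omega=\omega_1+i\partial\bar\partial(au+\varphi)$ on $S\setminus F$, with $u=-2t+\text{const}$ near $F$. It has the required cusp bounds. Fatou's lemma preserves (11), with $m=1$. Choosing $\varepsilon$ small proves Proposition 4.1. ∎
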